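\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Lie}{\mbox{\pounds}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\cE}{{\cal E}}
\newcommand{\bF}{\bm{{\cal F}}}
\newcommand{\bv}{\bm v}
\newcommand{\bb}{\bm b}
\newcommand{\bp}{\bm m}
\newcommand{\bq}{\bm q}
\newcommand{\bz}{\bm\zeta}
\newcommand{\bA}{\bm A}
\newcommand{\bB}{\bm B}
\newcommand{\bD}{\bm D}
\newcommand{\bE}{\bm E}
\newcommand{\bH}{\bm H}
\newcommand{\bJ}{\bm J}

\begin{document}

\title{Exact first laws and first integrals for magnetized compact objects in quasi-equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ideal MHD equilibria of relativistic stars that have a single, helical, Killing vector, with no assumption on the electric current. When rest mass, entropy and magnetic flux are conserved, the matter contribution to the first law is shown to be the variation of one conserved charge. For a star without flux surfaces the first law reduces to finitely many terms, two of which contain the cross helicity and the magnetic helicity. We then integrate the MHD-Euler equation. Where the flow crosses the field, the integrability condition left open by Markakis, Ury\=u and Gourgoulhon can be solved around every regular flux surface. Where the flow follows the field, that condition can fail, and an algebraic canonical momentum takes its place. This gives an exact formulation for strongly magnetized, non-corotating binaries, with one potential equation and one algebraic first integral for each star.
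\end{abstract}

\section{Introduction}

The magnetic energy of a neutron star reaches one per cent of its binding energy at a field of about $4\times10^{16}$ G \cite{MUG}. In a close binary a second scale appears. Seen from the frame that rotates with the orbital frequency $\Omega$, a slowly spinning star of radius $R$ has an internal flow of speed $\Omega R$. Magnetic stresses compete with the inertia of this flow when
\begin{equation}
B\sim\sqrt{4\pi\rho}\;\Omega R\simeq1.6\times10^{17}
\left(\frac{\rho}{5\times10^{14}\,{\rm g\,cm^{-3}}}\right)^{1/2}
\left(\frac{\Omega}{2000\,{\rm s^{-1}}}\right)
\left(\frac{R}{10\,{\rm km}}\right)\ {\rm G}.
\label{eq:scale}
\end{equation}
A field near either value should be part of the equilibrium. In merger simulations, however, the field is still superposed on an unmagnetized binary (see, e.g., \cite{sims}).

The first law for helically symmetric perfect-fluid spacetimes \cite{FUS} was extended to magnetized matter by Ury\=u, Gourgoulhon and Markakis \cite{UGM,MUG}. To simplify it they used the current and canonical momentum of Bekenstein and Oron \cite{BO},
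\begin{equation}
j^\alpha=\na_\beta(\rho u^\alpha q^\beta-\rho u^\beta q^\alpha),\qquad
w_\alpha=hu_\alpha+F_{\alpha\beta}q^\beta ,
\label{eq:BO}
\end{equation}
where $q^\alpha$ is an unobservable multiplier. They showed that the Noether charge $Q$ is stationary along a sequence that conserves, among other quantities, the whole two-form $dw$. For irrotational and corotational flows they also found a first integral of the MHD-Euler equation, provided that
\begin{equation}
\Lie_{[k,q]}F_{\alpha\beta}=0,
\label{eq:intcond}
\end{equation}
where $k^\alpha$ is the Killing vector. They left the general solution of this condition open, and proposed an ansatz $q^\alpha=q^tk^\alpha$ that was not expected to give exact equilibria.

Markakis et al.\ \cite{M17} later showed that (\ref{eq:BO}) involves no loss of generality, and analyzed the corotational case further. Bernoulli theorems for one Killing vector are discussed in \cite{BB}. Complete sets of first integrals are known when there are two Killing vectors \cite{BO78,GMUE}, and are used in numerical codes \cite{U19}. To our knowledge, no exact formulation has been available for a magnetized star in a binary that does not corotate.

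In this article we obtain four results. Section 2.2 replaces the conservation of $dw$ by a necessary and sufficient condition on one observable number. Section 2.3 gives a first law with finitely many potentials, valid for every homentropic star without flux surfaces. Section 3.1 solves (\ref{eq:intcond}) for flows that cross the field. Sections 3.2 and 3.3 treat flows along the field and give a closed system of equations for binaries, which admits fields up to the scale (\ref{eq:scale}).

Several of the ideas have Newtonian antecedents. These are the invariants associated with relabeling of fluid elements and their use for steady flows \cite{PM,Ham}, relaxed states with cross helicity \cite{relaxed}, the reduction of field-aligned flow to gas dynamics \cite{GI}, and Arnold's theorem on invariant surfaces \cite{Arnold}. Conservation of the relativistic cross helicity is also known \cite{KYF}.

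\section{Thermodynamic laws for helically symmetric spacetimes with perfectly conducting fluids}

\subsection{Basic equations}

We consider an Einstein-Maxwell spacetime with a Killing vector $k^\alpha=t^\alpha+\Omega\phi^\alpha$ that is transverse to a slice $\Sigma$ and Lie-derives the matter variables and the potential $A_\alpha$. Each star occupies a ball $V$ in $\Sigma$ and is surrounded by vacuum. The fields are smooth up to its surface, which carries no surface charge or current. The stars may be charged and stratified, and field lines may leave them. We write $\rho$, $h$, $s$ and $T$ for the rest mass density, specific enthalpy, specific entropy and temperature. The matter obeys
\begin{equation}
F_{\alpha\beta}u^\beta=0,\qquad
u^\beta(d(hu))_{\beta\alpha}=T\na_\alpha s+\rho^{-1}F_{\alpha\beta}j^\beta,\qquad
\na_\beta F^{\alpha\beta}=4\pi j^\alpha,
\end{equation}
together with conservation of rest mass and entropy.

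In any coordinates $(t,x^i)$, with $[ijl]$ the permutation symbol, define
\begin{gather}
v^i=u^i/u^t,\quad n=\rho u^t\sqrt{-g},\quad m_i=hu_i,\quad e=-hu_t,\quad \Theta=T/u^t,\nonumber\\
B^i=\tfrac12[ijl]F_{jl},\quad E_i=F_{it},\quad
4\pi D^i=\sqrt{-g}F^{ti},\quad 8\pi H_i=\sqrt{-g}\,[ijl]F^{jl},\label{eq:defs}\\
\sigma=\sqrt{-g}\,j^t,\quad J^i=\sqrt{-g}\,j^i,\quad b^i=B^i/n.\nonumber
\end{gather}
The operations $\dv$, $\curl$ and $\times$ are formed with partial derivatives and $[ijl]$, so the identities of flat vector calculus hold exactly. Maxwell's equations take their usual form, with $\sigma=\dv\bD$ and $\bJ=\curl\bH-\partial_t\bD$. The ideal MHD condition is $\bE=-\bv\times\bB$, and the MHD-Euler equation is
\begin{equation}
\partial_t\bp=\bF:=\bv\times\curl\bp-\na e+\Theta\na s+(\bJ-\sigma\bv)\times\bb .
\label{eq:euler}
\end{equation}
For an equilibrium we choose $k=\partial_t$ and set $\Phi=-A_\alpha k^\alpha$. Then
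\begin{equation}
\dv(n\bv)=0,\quad \bv\cdot\na s=0,\quad \bv\times\bB=\na\Phi,\quad \bJ=\curl\bH,\quad \bF=0 .
\label{eq:equil}
\end{equation}
The first and third equations, with $\dv\bB=0$, imply $[\bv,\bb]=0$. Both $\bv$ and $\bJ$ are tangent to the stellar surface.

\subsection{First law}

Consider a family of equilibria that depends smoothly on $\lambda$, with $k^\alpha$ fixed. Identify the stars of different members by a smooth family of diffeomorphisms of $\Sigma$. Let $\Delta$ denote $d/d\lambda$, at $\lambda=0$, of a field pulled back in this way. We quote the variation formula for the Noether charge from Eq.~(37) of \cite{UGM}:
\begin{align}
\delta Q=\delta Q_{\rm H}+\int_\Sigma\Big\{&\frac{T}{u^t}\Delta(s\rho u^\alpha dS_\alpha)+\frac{h-Ts}{u^t}\Delta(\rho u^\alpha dS_\alpha)+v^\beta\Delta(hu_\beta\rho u^\alpha dS_\alpha)\nonumber\\
&-A_\beta k^\beta\Delta(j^\alpha dS_\alpha)-(j^\alpha k^\beta-j^\beta k^\alpha)\Delta A_\beta\,dS_\alpha\Big\}.
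\end{align}
Here $\delta Q_{\rm H}=\sum_i(\kappa_i\delta{\cal A}_i/8\pi+\Phi_i\delta Q^{\rm E}_i)$ is the contribution of any black holes, with surface gravities $\kappa_i$, areas ${\cal A}_i$, potentials $\Phi_i$ and charges $Q_i^{\rm E}$. For asymptotically flat systems $\delta Q=\delta M_{\rm ADM}-\Omega\,\delta J_{\rm ADM}$. Since $e=h/u^t+\bv\cdot\bp$, the formula reads
\begin{equation}
\delta Q=\delta Q_{\rm H}+\sum_{\rm stars}\int_V\big(e\,\Delta n+\Theta n\,\Delta s+n\bv\cdot\Delta\bp+\Phi\,\Delta\sigma+\bJ\cdot\Delta\bA\big)\,d^3x .
\label{eq:law}
\end{equation}
The choice of identification does not matter. Changing it by a displacement $\bm\xi$ tangent to the surface adds $\int n\bm\xi\cdot\bF\,d^3x=0$.

We call a pair $(\bz,f)$ a \emph{relabeling} of a star if $\bz$ is tangent to the surface and
\begin{equation}
\dv(n\bz)=0,\qquad \bz\cdot\na s=0,\qquad \bz\times\bB=\na f .
\label{eq:relabel}
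\end{equation}
To it we attach the charge
\begin{equation}
C[\bz,f]=\int_V(n\bz\cdot\bp+f\sigma)\,d^3x ,
\end{equation}
which contains only observable fields. By (\ref{eq:equil}), the pair $(\bv,\Phi)$ of an equilibrium is a relabeling. Let $C$ be the sum over the stars of $C[\bv,\Phi]$, with this pair taken at $\lambda=0$ and held fixed on the fluid elements.

\medskip\noindent
\emph{For any relabeling carried along by the fluid, $C[\bz,f]$ is constant in every smooth ideal MHD evolution, in any spacetime. Along any family of equilibria with $\Delta n=\Delta s=\Delta\bB=0$,}
\begin{equation}
\delta Q=\delta Q_{\rm H}+\delta C .
\label{eq:law1}
\end{equation}

To prove the first statement, use comoving coordinates, in which $\bv=0$. Then $n$, $s$, $\bB$, $\bz$ and $f$ do not depend on $t$, so (\ref{eq:relabel}) persists. Charge conservation gives $\partial_t\sigma=-\dv\bJ$. It also makes $\bJ$ tangent to the surface, because there is no surface charge. From (\ref{eq:euler}),
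\begin{align}
\frac{d}{dt}C[\bz,f]&=\int_V\big[-n\bz\cdot\na e+\Theta n\bz\cdot\na s+\bz\cdot(\bJ\times\bB)-f\dv\bJ\big]d^3x\nonumber\\
&=\int_V\bJ\cdot(\bB\times\bz+\na f)\,d^3x=0 .
\end{align}
For the second statement, $\Delta\bB=0$ gives $\Delta\bA=\na\chi$ in the ball $V$. The last term of (\ref{eq:law}) then integrates to zero, because $\bJ$ is divergence-free and tangent to the surface. The first two terms vanish by assumption, and the remaining two are $\delta C$.

Thus, when the areas and charges of the black holes are fixed, $\delta Q=0$ holds \emph{if and only if} $\delta C=0$. The result of \cite{UGM,MUG} is a special case. Indeed, adding a multiple of $u^\alpha$ to $q^\alpha$ leaves (\ref{eq:BO}) unchanged, so we may take $q^t=0$. Equation (\ref{eq:BO}) then becomes
\begin{equation}
\sigma=\dv(n\bq),\quad \bJ=-\partial_t(n\bq)+\curl(n\bv\times\bq),\quad
\bm w=\bp+\bq\times\bB,\quad w_t=-e+\bq\cdot\na\Phi ,
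\label{eq:BO3}
\end{equation}
where $n\bq$ has no flux through the surface if there is no surface charge. An integration by parts gives $C[\bz,f]=\int n\bz\cdot\bm w\,d^3x$. If $\Delta(dw)=0$, then $\Delta\bm w$ is a gradient and $\delta C=0$.

\subsection{First law for stars without flux surfaces}

We call a homentropic star \emph{relaxed} if $\bB$ is tangent to its surface and there are constants $c$, $\mu$ and $\cE$ such that
\begin{equation}
n\bv=c\,\bB,\qquad \bJ-c\curl\bp=2\mu\bB,\qquad e=\cE .
\label{eq:relaxed}
\end{equation}
These relations imply $\bF=0$ and that $\Phi$ is constant in the star. The rest mass, cross helicity, magnetic helicity and charge of the star are
\begin{equation}
M_{\rm B}=\int_Vn\,d^3x,\quad X=\int_V\bp\cdot\bB\,d^3x,\quad Y=\int_V\bA\cdot\bB\,d^3x,\quad Q^{\rm E}=\int_V\sigma\,d^3x .
\end{equation}

\medskip\noindent
\emph{Suppose that, in a homentropic equilibrium star, the set $\bB\neq0$ is dense, and that every smooth function on this set that is constant along field lines is constant. Then (\ref{eq:relaxed}) holds. If all stars are relaxed, then for every perturbation that keeps $\bB$ tangent to their surfaces,}
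\begin{equation}
\delta Q=\delta Q_{\rm H}+\sum_{\rm stars}\Big(\cE\,\delta M_{\rm B}+c\,\delta X+\mu\,\delta Y+\Phi\,\delta Q^{\rm E}+\int_V\Theta n\,\Delta s\,d^3x\Big).
\label{eq:law2}
\end{equation}

The hypothesis of the first statement holds, for example, if one field line is dense. When the set $\bB\ne0$ is dense and connected, it fails only if the field has a continuous family of flux surfaces. In (\ref{eq:law2}) the perturbation need not conserve the flux or the topology of the field.

To see the first statement, note that $\bB\cdot\na\Phi=0$, so $\Phi$ is constant and $n\bv=c\bB$ for a function $c$. The divergence of this relation gives $\bB\cdot\na c=0$, so $c$ is constant. The equation $\bF=0$ becomes $(\bJ-c\curl\bp)\times\bb=\na e$. Hence $\bB\cdot\na e=0$, and $e$ is constant. It follows that $\bJ-c\curl\bp=2\mu\bB$, and a further divergence shows that $\mu$ is constant. By continuity these relations hold in the whole star.

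For the second, $\Delta\bB$ is tangent to the sphere $\partial V$. A gauge transformation therefore removes the tangential part of $\Delta\bA$ there, and it changes neither $\int\bJ\cdot\Delta\bA\,d^3x$ nor $\delta Y$. Integration by parts now gives
\begin{equation}
\delta X=\int_V(\bB\cdot\Delta\bp+\curl\bp\cdot\Delta\bA)\,d^3x,\qquad
\delta Y=2\int_V\bB\cdot\Delta\bA\,d^3x .
\end{equation}
By (\ref{eq:relaxed}), $\int(n\bv\cdot\Delta\bp+\bJ\cdot\Delta\bA)\,d^3x=c\,\delta X+\mu\,\delta Y$, and (\ref{eq:law}) becomes (\ref{eq:law2}).

\subsection{Application to sequences of equilibria}

An inspiral is modeled by a sequence whose members carry the same ideal MHD invariants. This means that the fluid elements can be labeled so that $n$, $s$, $\bB$ and all the charges $C[\bz,f]$ are the same for each member. By section 2.2, these quantities are conserved also in the presence of radiation reaction. If the areas and charges of the black holes are fixed, (\ref{eq:law1}) gives $\delta Q=0$ at each point of the sequence. For asymptotically flat systems this is
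\begin{equation}
\delta M_{\rm ADM}=\Omega\,\delta J_{\rm ADM},
\label{eq:dMdJ}
\end{equation}
for arbitrary currents, spins and stratification.

For relaxed stars much less is needed. By (\ref{eq:law2}), it is enough to fix the entropy and the four numbers $M_{\rm B}$, $X$, $Y$ and $Q^{\rm E}$ of each star.

\section{A formulation for computing magnetized equilibria with one Killing vector}

As in \cite{MUG}, we now take the matter to be homentropic. The relation $\bv\times\bB=\na\Phi$ distinguishes three kinds of open region in a star. In the first $\na\Phi\neq0$, and the flow crosses the field. In the second $\Phi$ is locally constant and $\bv\neq0$, so the flow follows the field. In the third $\bv=0$, and the fluid corotates. The union of these regions is dense in the star, and we integrate the MHD-Euler equation in each.

\subsection{Magneto-flows across the field}

We first describe the flux surfaces, following Arnold's argument \cite{Arnold}. By Sard's theorem, almost every value of $\Phi$ is regular both on $V$ and on $\partial V$. Let $S$ be a component of such a level set. The field $\bv$ is tangent to $S$ and to $\partial S$, and vanishes nowhere on $S$. Hence $S$ is a torus or an annulus.

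If $S$ is a torus, the commuting fields $\bv$ and $\bb$ are linear flows in suitable angles $\theta^1,\theta^2$. If $S$ is an annulus, define a one-form $\vartheta$ on it by $\vartheta(\bv)=0$ and $\vartheta(\bB)=n$. It is closed because $[\bv,\bb]=0$, and it has no period because its pullback to $\partial S$ vanishes. Thus $\vartheta=d\theta^2$, where $\theta^2$ is constant on each boundary circle and has no interior critical point. The level sets of $\theta^2$ are closed streamlines. The flow of $\bb$ maps them to one another, so they have a common period. We take for $\theta^1$ the phase along them, measured from one field line.

Both constructions extend smoothly to nearby flux surfaces. We call the resulting neighborhood, in the interior of the star, a \emph{cell}. It has coordinates $(\Phi,\theta^1,\theta^2)$, which we orient positively, in which the components $v^a$ and $b^a$ ($a=1,2$) depend on $\Phi$ alone. So does $n$, because $n(v^1b^2-v^2b^1)=1$. The cells cover the region $\na\Phi\ne0$ up to a set of measure zero. A prime will denote $d/d\Phi$.

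\medskip\noindent
\emph{On a cell, the MHD-Euler equation holds if and only if there are time-independent fields $\bq$, $\chi_1$, $\chi_2$ and flux functions $\pi_a(\Phi)$, $G_a(\Phi)$, $\bar e(\Phi)$ such that}
\begin{gather}
\bp+\bq\times\bB=\na\chi_1+\pi_a\na\theta^a,\qquad
\bH-n\bv\times\bq=\na\chi_2+G_a\na\theta^a,\label{eq:fi1}\\
e-\bq\cdot\na\Phi=\bar e,\qquad \dv(n\bq)=\sigma,\qquad \bar e'=v^a\pi_a'-b^aG_a' .\label{eq:fi2}
\end{gather}
\emph{In that case the vector}
\begin{equation}
q^\alpha=(0,\ \bq+t\bz),\qquad n\bz:=-G_a'\,\na\Phi\times\na\theta^a,
\label{eq:qsol}
\end{equation}
\emph{generates the current through (\ref{eq:BO}) and solves the integrability condition (\ref{eq:intcond}). The corresponding first integral is}
\begin{equation}
f-k^\alpha w_\alpha=\cE(\Phi),\qquad f'=b^aG_a',\qquad \cE'=v^a\pi_a' .
\label{eq:bern}
\end{equation}

The proof rests on one identity. For any vector field $\bq$, the Lie derivatives of the divergence-free densities $\bB$ and $n\bv$ are $\Lie_q\bB=-\curl(\bq\times\bB)$ and $\Lie_q(n\bv)=\curl(n\bv\times\bq)$. Applying $\Lie_q$ to $\na\Phi=n^{-1}(n\bv)\times\bB$ gives
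\begin{equation}
\na(\bq\cdot\na\Phi)=\curl(n\bv\times\bq)\times\bb-\bv\times\curl(\bq\times\bB)-n^{-1}\dv(n\bq)\na\Phi .
\end{equation}
Combining this with (\ref{eq:euler}) and $\bJ=\curl\bH$, we find
\begin{equation}
\bF=\bv\times\curl(\bp+\bq\times\bB)-\bb\times\curl(\bH-n\bv\times\bq)-\na(e-\bq\cdot\na\Phi)+\frac{\dv(n\bq)-\sigma}{n}\na\Phi .
\label{eq:master}
\end{equation}
When (\ref{eq:fi1}) holds, the first two terms equal $(v^a\pi_a'-b^aG_a')\na\Phi$. Hence (\ref{eq:fi1}) and (\ref{eq:fi2}) imply $\bF=0$.

Conversely, suppose that $\bF=0$. Start from $\bq=e\,\partial_\Phi$, for which the third term of (\ref{eq:master}) vanishes. Contracting (\ref{eq:master}) with $\bb$ and with $\bv$ gives
\begin{equation}
\na\Phi\cdot\curl(\bp+\bq\times\bB)=0,\qquad \na\Phi\cdot\curl(\bH-n\bv\times\bq)=0 .
\end{equation}
The two one-forms are therefore closed on each flux surface. Subtract multiples of $d\theta^a$ with the same periods, and integrate on each surface from a smooth curve of base points. This gives (\ref{eq:fi1}), apart from remainders $x\na\Phi$ and $y\na\Phi$ on the two right-hand sides, where $x$ and $y$ are smooth functions. The replacement $\bq\to\bq-x\bv+y\bb$ removes both remainders and leaves $\bq\cdot\na\Phi=e$ unchanged.

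Equation (\ref{eq:master}) now shows that $\sigma-\dv(n\bq)$ is a function $\gamma(\Phi)$. Choose $\bar e(\Phi)$ with $(n\bar e)'=-\gamma$, and replace $\bq$ by $\bq-\bar e\,\partial_\Phi$. In the coordinates of the cell, $\partial_\Phi\times\bB$ and $n\bv\times\partial_\Phi$ are combinations of the $\na\theta^a$ with coefficients that depend only on $\Phi$. So (\ref{eq:fi1}) keeps its form, with new $\pi_a$ and $G_a$. The first two equations of (\ref{eq:fi2}) now hold, and the third follows from (\ref{eq:master}).

It remains to check (\ref{eq:qsol}). By definition,
\begin{equation}
\dv(n\bz)=0,\quad \bz\cdot\na\Phi=0,\quad n\bv\times\bz=-v^aG_a'\na\Phi,\quad \bz\times\bB=\na f .
\end{equation}
The third expression is curl-free, and the curl of the second equation in (\ref{eq:fi1}) is $\bJ=-n\bz+\curl(n\bv\times\bq)$. Hence $\bq+t\bz$ satisfies (\ref{eq:BO3}). Moreover $F_{\alpha\beta}[k,q]^\beta=\na_\alpha f$, so (\ref{eq:intcond}) follows from the Cartan identity. Finally,
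\begin{equation}
w=d\chi_1+\pi_a\,d\theta^a-\bar e\,dt+t\,df,
\end{equation}
which gives (\ref{eq:bern}) with $\cE=\bar e+f$. This completes the proof.

The generalized vorticity is $dw=\pi_a'\,d\Phi\wedge(d\theta^a-v^adt)$. Constant $\pi_a$ therefore give irrotational magneto-flows with constant $\cE$, and (\ref{eq:bern}) is then the first integral of \cite{MUG}, up to an overall sign. By (\ref{eq:BO3}), the ansatz $q^\alpha=q^tk^\alpha$ used there allows only currents $\bJ$ parallel to $\bv$. The solution (\ref{eq:qsol}) has no such restriction, and it requires neither irrotational flow nor a condition on the winding of the field lines.

\subsection{Field-aligned magneto-flows}

Where $\Phi$ is constant and $\bv\neq0$, we have $\bB=\beta n\bv$ with $\bv\cdot\na\beta=0$. With $\epsilon_{t123}=\sqrt{-g}$ and $N^2:=-k^\alpha k_\alpha$, the field and the intensity defined in (\ref{eq:defs}) are
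\begin{equation}
F_{\alpha\beta}=\beta\rho\,\epsilon_{\alpha\beta\gamma\delta}k^\gamma u^\delta,\qquad
H_\alpha=\frac{\beta\rho}{4\pi}\big(N^2u_\alpha+k^\gamma u_\gamma\,k_\alpha\big),
\label{eq:aligned}
\end{equation}
where we have appended the component $H_t=0$. The second formula follows by raising the indices of the first, using $\epsilon^{t123}=-1/\sqrt{-g}$.

\medskip\noindent
\emph{For a field-aligned flow, the MHD-Euler equation is equivalent to}
\begin{equation}
u^\gamma(d\hat w)_{\gamma\alpha}=(u^\gamma H_\gamma)\na_\alpha\beta,\qquad \hat w_\alpha:=hu_\alpha-\beta H_\alpha ,
\label{eq:canon}
\end{equation}
\emph{and $e=-k^\alpha\hat w_\alpha$ is constant along each streamline.}

To see this, note that $(\bJ-\sigma\bv)\times\bb=-\beta\,\bv\times\curl\bH$ and $\bv\times(\na\beta\times\bH)=(\bv\cdot\bH)\na\beta$. Hence
\begin{equation}
\bF=\bv\times\curl(\bp-\beta\bH)-\na e+(\bv\cdot\bH)\na\beta .
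\end{equation}
The vanishing of this expression is the spatial part of (\ref{eq:canon}). Its contraction with $\bv$ gives $\bv\cdot\na e=0$, which is the time component.

The momentum $\hat w_\alpha$ is algebraic in the fluid variables and respects the symmetry. It involves no multiplier and no integrability condition.

\subsection{Potential magneto-flows in binaries}

Let $\beta$ be constant in each star, and suppose that $k^\alpha$ is timelike there. Then (\ref{eq:canon}) is solved by $\hat w_\alpha=\na_\alpha\Psi$, where $k^\alpha\na_\alpha\Psi=-\cE$ is a negative constant. Define
\begin{equation}
z:=\frac{\beta^2N^2\rho}{4\pi h},\qquad
{\cal D}_\alpha\Psi:=\na_\alpha\Psi-\frac{\cE}{N^2}k_\alpha ,
\end{equation}
so that ${\cal D}_\alpha\Psi$ is the part of the gradient orthogonal to $k^\alpha$.

\medskip\noindent
\emph{Suppose that $h$ and $\Psi$ satisfy, with $z\ne1$,}
\begin{equation}
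h^2+\frac{{\cal D}^\alpha\Psi\,{\cal D}_\alpha\Psi}{(1-z)^2}=\frac{\cE^2}{N^2},\qquad
\na_\alpha\left[\frac{\rho}{h(1-z)}\,{\cal D}^\alpha\Psi\right]=0 .
\label{eq:system}
\end{equation}
\emph{Then the velocity}
\begin{equation}
u_\alpha=\frac{\cE}{hN^2}k_\alpha+\frac{{\cal D}_\alpha\Psi}{h(1-z)}
\label{eq:vel}
\end{equation}
\emph{and the field (\ref{eq:aligned}) solve all the equations of ideal MHD exactly. If the sound speed satisfies $0<c_s\le1$, the first equation of (\ref{eq:system}) has at most one root $h$ with $z<1$. On this branch the second equation is elliptic precisely where the flow, measured by observers along $k^\alpha$, is subsonic.}

To verify the first statement, observe that the first equation of (\ref{eq:system}) is $u^\alpha u_\alpha=-1$. The second is rest mass conservation, since the term along $k^\alpha$ in $\rho u^\alpha$ is divergence-free. The field has $\bE=0$ and $\bB=\beta n\bv$, so $dF=0$ and $F_{\alpha\beta}u^\beta=0$. The remaining Maxwell equation defines $j^\alpha$. From (\ref{eq:vel}), $hu_\alpha k^\alpha=-\cE$, and therefore
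\begin{equation}
\hat w_\alpha=h(1-z)u_\alpha+\frac{z\cE}{N^2}k_\alpha=\na_\alpha\Psi .
\end{equation}
Thus (\ref{eq:canon}) holds.

Next, $d\ln\rho/d\ln h=c_s^{-2}\geq1$, so $z$ is a nondecreasing function of $h$. The left side of the first equation of (\ref{eq:system}) is then strictly increasing in $h$ while $z<1$, which gives uniqueness. Suppose that the equation of state is defined for all $h\ge1$, with $\rho=0$ at $h=1$. Then a root exists whenever $0<|{\cal D}\Psi|^2<\cE^2/N^2-1$, because the left side increases without bound.

Finally, let $U$ be the speed of the fluid relative to observers along $k^\alpha$, and let $W=(1-U^2)^{-1/2}$. At a fixed point of space,
\begin{equation}
h=\frac{\cE}{NW},\qquad |{\cal D}\Psi|=\frac{(1-z)\cE U}{N},\qquad
\frac{d\ln(\rho WU)}{d\ln(WU)}=1-\frac{U^2}{c_s^2}.
\end{equation}
As $U$ increases, $h$ decreases and $z$ does not increase, so $|{\cal D}\Psi|$ has a positive derivative. The principal symbol of the second equation of (\ref{eq:system}) has the positive eigenvalue $\rho/[h(1-z)]$ across the flow. Its eigenvalue along the flow is $d(\rho WU)/d|{\cal D}\Psi|$, which is positive if and only if $U<c_s$. This completes the proof.

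For $\beta=0$, equations (\ref{eq:system}) are those of an irrotational binary \cite{irrot}. The magnetic field enters only through the factor $1-z$ and through its stress-energy tensor, which is algebraic in $g_{\alpha\beta}$, $k^\alpha$, $u^\alpha$ and $\rho$. If $\rho$ vanishes at the surface, so does $F_{\alpha\beta}$. The field can then be continued by zero to the exterior without surface layers, and the boundary condition on $\Psi$ is the usual one, ${\cal D}^\alpha\Psi\,\na_\alpha h=0$.

A self-consistent field iteration therefore has the same steps as without a field. One solves the potential equation with its coefficient frozen, finds $h$ from the algebraic equation, and updates the metric. No Maxwell equation has to be solved.

The comoving field strength follows from (\ref{eq:aligned}):
\begin{equation}
\tfrac12F_{\alpha\beta}F^{\alpha\beta}=4\pi\rho h\,z\,W^2U^2 .
\end{equation}
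Hence $z<1$ means that the flow is faster than the Alfv\'en speed, and this branch extends to the scale (\ref{eq:scale}). The field lines are the streamlines of the corotating frame, so the field is confined and, for a slowly spinning star, toroidal. These stars are relaxed, with $c=1/\beta$, $\mu=0$ and $Q^{\rm E}=0$. For asymptotically flat systems without black holes and at fixed entropy, (\ref{eq:law2}) becomes
\begin{equation}
\delta M_{\rm ADM}=\Omega\,\delta J_{\rm ADM}+\sum_{\rm stars}\big(\cE\,\delta M_{\rm B}+\beta^{-1}\delta X\big).
\end{equation}
Each star has two constants, $\cE$ and $\beta$, and two conjugate invariants. Adjusting the former to keep the latter fixed gives sequences that satisfy (\ref{eq:dMdJ}).

These flows cannot in general be obtained from (\ref{eq:intcond}). As an example, take a test fluid in Schwarzschild spacetime of mass $M$, with $k=\partial_t$, $\beta\neq0$ and $\Psi=-\cE t+L\varphi$. Put $\varpi=r\sin\theta$. The second equation of (\ref{eq:system}) holds by symmetry, and the first determines $h$, with $z<1$, in the region $N^2(1+L^2/\varpi^2)<\cE^2$. For $L^2>12M^2$ the left side has a local minimum in $r>3M$. If $\cE^2$ is slightly above this minimum, the fluid fills a solid torus, in which
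\begin{equation}
\bv=\omega\,\partial_\varphi,\qquad \omega=\frac{LN^2}{\cE(1-z)\varpi^2},\qquad
\beta\bH=\frac{Lz}{1-z}\na\varphi .
\label{eq:example}
\end{equation}

Suppose that some $q^\alpha$ on this torus satisfied both (\ref{eq:BO}) and (\ref{eq:intcond}). We may take $q^t=0$, and we put $\bz=\partial_t\bq$. Equation (\ref{eq:BO3}) gives
\begin{equation}
\dv(n\bz)=0,\qquad \bJ-\sigma\bv=-n\big(\bz+[\bv,\bq]\big).
\end{equation}
Condition (\ref{eq:intcond}) then implies $[\bz,\bb]=0$, that is, $[\bz,\bv]=0$. So $\bz$ preserves the periods of the streamlines, and $\bz\cdot\na\omega=0$. It follows that $\bJ\cdot\na\omega=-n\,\bv\cdot\na(\bq\cdot\na\omega)$, and averaging over $\varphi$ gives $\bJ\cdot\na\omega=0$.

By (\ref{eq:example}), the current flows along the level curves of $z$ in the meridional plane. Hence $N^2/\varpi^2$ is constant on each regular level curve. These curves are closed, because $z$ is positive inside the torus and zero on its surface. So $N^2/\varpi^2$ would have a critical point in the torus. This is impossible, since it decreases strictly with $r$ for $r>3M$. No such $q^\alpha$ exists.

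\subsection{Corotational magneto-flows}

The remaining case is known \cite{MUG,M17}, and we record it for completeness. Where $\bv=0$, the MHD-Euler equation is $\na e=\bJ\times\bb$, with $e=h/u^t$. The vector $\bq=(\bD-t\bJ)/n$ satisfies (\ref{eq:BO3}), and $\partial_t\bq\times\bB=-\bJ\times\bb$. Condition (\ref{eq:intcond}) thus says that this expression is locally a gradient $\na f$. The equation of motion is then the first integral $h/u^t+f={\rm const}$.

\section{Discussion}

For ideal MHD stars with one Killing vector, the first law can be stated entirely in terms of observable conserved quantities. The MHD-Euler equation has an exact first integral on an open dense subset of every homentropic equilibrium. The integrability condition of \cite{UGM,MUG} can be solved on every cell where the flow crosses the field. It can fail where the flow follows the field, and it is in that case that the equations become simplest.

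We have not proved the existence of self-gravitating binary solutions of (\ref{eq:system}), or the convergence of the iteration, and we report no computations. As for unmagnetized irrotational stars, the potential equation ceases to be elliptic near a surface where the sound speed vanishes. The representation (\ref{eq:fi1}) holds cell by cell, and we make no claim about its regularity on separatrices or magnetic axes. Sequences of potential magneto-flows at fixed $M_{\rm B}$ and $X$ need not conserve the flux through each fluid loop, and they carry no exterior field.

Because (\ref{eq:system}) differs from the irrotational equations only algebraically, it can be added to existing initial data codes. The resulting binaries would have strong interior fields that are in force balance with the matter.

\section*{References}
\begin{thebibliography}{99}

\bibitem{MUG} Markakis C, Ury\=u K and Gourgoulhon E 2011, \textit{Quasi-equilibrium models of magnetized compact objects}, arXiv:1111.1409.

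\bibitem{sims} Hossein Nouri F, Kalinani J V, Giacomazzo B, Ciolfi R and Perego A 2026, arXiv:2608.23310; Miravet-Ten\'es M, Hawke I, Matur R and Wright A J 2026, arXiv:2609.12998.

\bibitem{FUS} Friedman J L, Ury\=u K and Shibata M 2002, Phys.\ Rev.\ D {\bf 65}, 064035 [Erratum 2004, {\bf 70}, 129904].

\bibitem{UGM} Ury\=u K, Gourgoulhon E and Markakis C 2010, Phys.\ Rev.\ D {\bf 82}, 104054 (arXiv:1010.4409).

\bibitem{BO} Bekenstein J D and Oron A 2000, Phys.\ Rev.\ E {\bf 62}, 5594; 2001, Found.\ Phys.\ {\bf 31}, 895.

\bibitem{M17} Markakis C, Ury\=u K, Gourgoulhon E, Nicolas J-P, Andersson N, Pouri A and Witzany V 2017, Phys.\ Rev.\ D {\bf 96}, 064019 (arXiv:1612.09308).

\bibitem{BB} Bekenstein J D and Betschart G 2006, Phys.\ Rev.\ D {\bf 74}, 083009 (gr-qc/0608053).

\bibitem{BO78} Bekenstein J D and Oron E 1978, Phys.\ Rev.\ D {\bf 18}, 1809.

\bibitem{GMUE} Gourgoulhon E, Markakis C, Ury\=u K and Eriguchi Y 2011, Phys.\ Rev.\ D {\bf 83}, 104007 (arXiv:1101.3497).

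\bibitem{U19} Ury\=u K et al.\ 2019, Phys.\ Rev.\ D {\bf 100}, 123019 (arXiv:1906.10393).

\bibitem{PM} Padhye N and Morrison P J 1996, Phys.\ Lett.\ A {\bf 219}, 287; Vladimirov V A, Moffatt H K and Ilin K I 1999, J.\ Fluid Mech.\ {\bf 390}, 127.

\bibitem{Ham} Hameiri E 1998, Phys.\ Plasmas {\bf 5}, 3270; 2004, Phys.\ Plasmas {\bf 11}, 3423.

\bibitem{relaxed} Woltjer L 1958, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 44}, 833; Finn J M and Antonsen T M 1983, Phys.\ Fluids {\bf 26}, 3540; Dewar R L, Burby J W, Qu Z, Sato N and Hole M J 2020, arXiv:2002.04892.

\bibitem{GI} Grad H 1960, Rev.\ Mod.\ Phys.\ {\bf 32}, 830; Imai I 1960, Rev.\ Mod.\ Phys.\ {\bf 32}, 992.

\bibitem{Arnold} Arnold V I 1966, Ann.\ Inst.\ Fourier {\bf 16}, 319; 1989, \textit{Mathematical Methods of Classical Mechanics}, 2nd edn (Springer), section 49.

\bibitem{KYF} Kawazura Y, Yoshida Z and Fukumoto Y 2014, \textit{Relabeling symmetry in relativistic fluids and plasmas}, arXiv:1405.3544.

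\bibitem{irrot} Shibata M 1998, Phys.\ Rev.\ D {\bf 58}, 024012; Teukolsky S A 1998, Astrophys.\ J.\ {\bf 504}, 442.

\end{thebibliography}

\end{document}
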